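\documentclass[a4paper,11pt,leqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\disc}{disc}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
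\newcommand{\cT}{\mathcal{T}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\geom}{\mathrm{geom}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\eps}{\varepsilon}

\title{Adelic Openness in Special Characteristic\\ via Mahler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Devic and Pink which describes, up to
commensurability, the adelic Galois image of a Drinfeld module of special
characteristic over a finitely generated field. The new ingredient is an
elementary specialization argument for one matrix of power series that governs
all Tate modules at once.
\end{abstract}

\tableofcontents

%======================================================================
\section{Introduction and overview}\label{intro}

\subsection{Main result}\label{mainresult}

Fix a global function field $F$ of characteristic $p$ and a place $\infty$
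of~$F$, and write $A$ for the ring of functions in $F$ with no pole other
than~$\infty$. Consider a finitely generated extension $K$ of $\FF_p$ and a
Drinfeld module $\phi\colon A\to K\{\tau\}$ of rank $r$ whose characteristic
$\pp_0$ is a maximal ideal. Here $\tau$ is the $p$-th power map. Choose a
separable closure $K^\sep$, write $\Fb$ for the algebraic closure of $\FF_p$ in
it, and put $G_K:=\Gal(K^\sep/K)$ and $G_K^\geom:=\Gal(K^\sep/K\Fb)$.

By a \emph{prime} we mean a maximal ideal $\pp\neq\pp_0$ of~$A$, and we write
$k_\pp:=A/\pp$. The actions $\rho_\pp$ of $G_K$ on the Tate modules
$T_\pp(\phi)$ combine to a representation
\[
\rho_\ad\colon\ G_K\longrightarrow\prod_\pp\GL_r(A_\pp).
\]
Its image was determined up to commensurability by Devic and Pink \cite{DP},
after Pink and R\"utsche \cite{PR2} had settled the same question in generic
characteristic. To state their result, pick a generator $a_0$ of some positive
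power of~$\pp_0$. We regard it as a scalar in $\prod_\pp\GL_r(A_\pp)$ and write
$\overline{\langle a_0\rangle}$ for the closed subgroup it generates. In the
absence of extra endomorphisms the answer is this:

\begin{thm}[Devic--Pink]\label{main1}
Suppose that $\End_{K^\sep}(\phi|B)=A$ for all integrally closed infinite
subrings $B\subset A$. Then, up to commensurability,
\begin{enumerate}
\item[(a)] $\rho_\ad(G_K^\geom)$ equals $\prod_\pp\SL_r(A_\pp)$, and
\item[(b)] $\rho_\ad(G_K)$ equals
$\overline{\langle a_0\rangle}\cdot\prod_\pp\SL_r(A_\pp)$.
\end{enumerate}
\end{thm}

Now suppose only that $R:=\End_{K^\sep}(\phi)$ has center~$A$, and let $d^2$ be
the dimension of the division algebra $R\otimes_AF$ over~$F$. The commutant
$D_\pp$ of $R$ in $\End_{A_\pp}(T_\pp(\phi))$ is then an order in a central
simple $F_\pp$-algebra of degree $n:=r/d$. Write $D_\pp^1\subset D_\pp^\times$
for the kernel of the reduced norm. The main theorem of \cite{DP}, which for
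$R=A$ reduces to Theorem \ref{main1}, reads as follows.

\begin{thm}[Devic--Pink]\label{main}
Suppose that the center of $R$ is~$A$, and that $\End_{K^\sep}(\phi|B)=R$ for
all integrally closed infinite subrings $B\subset A$. Then, up to
commensurability,
\begin{enumerate}
\item[(a)] $\rho_\ad(G_K^\geom)$ equals $\prod_\pp D^1_\pp$, and
\item[(b)] $\rho_\ad(G_K)$ equals
$\overline{\langle a_0\rangle}\cdot\prod_\pp D^1_\pp$.
\end{enumerate}
\end{thm}

The purpose of this article is to prove Theorem \ref{main} in a simpler way,
with no restriction on $p$, on $n$, or on the transcendence degree of~$K$.

Apart from classical facts, we quote two results, and the original proof rests
on both of them as well. One is Pink's theorem on the image at finitely many
primes \cite{PinkII}. The other is the theorem of Larsen and Pink on
sufficiently general finite subgroups of a simple algebraic group \cite{LP},
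which we need for $\PGL_n$ only. (Devic and Pink use the generalized Jordan
theorem that is deduced from it in \cite{LP}.) Neither result says anything
about $\rho_\pp$ that is uniform in~$\pp$.

In \cite{DP} this uniformity comes from the absolute irreducibility of the
residual representations \cite{PT}, \cite{PR1}. It is exploited by means of
root systems, modular representation theory, and a study of ramification that
involves Tate uniformization, the tameness theorem of Poonen and Wang,
alterations, and the finite generation of fundamental groups. We replace all of
this by Theorem \ref{special}, whose proof is linear algebra. We also do
without the theorem on the field of traces from \cite{PinkII}, without the
cohomology of the adjoint representation, and without determinants of Drinfeld
modules.

\subsection{Outline of the proof}

Choose $0\ne t\in\pp_0$ and view $\phi$ as a Drinfeld $\FF_p[t]$-module. Near a
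point of good reduction, with local coordinates $x=(x_1,\dots,x_m)$, all its
Tate modules are described by a single matrix $Y(t,x)$ of power series in~$x$.
Expanding $Y$ around $t=\zeta\in\Fb^\times$ gives a Tate module, and setting
$t=\zeta$ gives the residual representation. By Galois theory, polynomial
equations for the geometric Galois image correspond to polynomial relations
among the entries of~$Y$.

The matrix $Y$ satisfies a Mahler equation, that is, a linear equation relating
$Y(t,x^q)$ to $Y(t,x)$. Such an equation lets one shrink any linear relation
until its degree in $x$ is bounded, and relations of bounded degree are
controlled by one determinant. So for almost all $\zeta$, setting $t=\zeta$
creates no new relations of a given degree among the entries. Thus Zariski
density at one prime implies that almost no residual image lies in a
hypersurface of $\SL_n$ of given degree. If we take $t$ to be a $p$-th power,
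then $A$ is ramified everywhere over $\FF_p[t]$, and the same argument yields
this statement modulo~$\pp^2$.

The theorem of Larsen and Pink now shows that the image modulo $\pp$ is
essentially a form of $\SL_n$ over a finite field, and traces of Frobenius show
that this field contains~$k_\pp$. The statement modulo $\pp^2$ starts a
successive approximation, which gives all of $\SL_n(A_\pp)$. Traces also
separate different primes, and a commutator argument finishes the proof.

Several of these ideas are borrowed. The use of adjoint traces to recognize
residue fields and to separate primes is taken from \cite{DP}, and Subsection
\ref{approx} condenses the successive approximation there, including its device
for $p=n=2$. For the same form of the Larsen--Pink theorem in a related problem
see \cite{LS}. The description of Tate modules by a difference equation is due
to Anderson \cite{And}, and solving it near a point by iteration is known as
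Dwork's trick. Sorting a relation by exponents modulo $q$ goes back at least to
Christol \cite{Chr}. Degree bounds for linear relations among Mahler functions
were given by Adamczewski and Faverjon; see \cite[\S2]{AF}. The passage from
pairs of factors to all factors is that of Ribet \cite[Lemma 5.2.2]{Rib}. What
we believe to be new is Theorem \ref{special} and its application along an
inseparable subring of~$A$.

\subsection{Structure of the article}

Section \ref{groups} is pure group theory. Section \ref{mahler} proves the
specialization theorem and does not depend on Section \ref{groups}. Section
\ref{prelim} states the facts on Drinfeld modules that we quote, normalizes the
determinant, and treats traces. Theorem \ref{main} is proved in Section
\ref{proof}. Section \ref{general} recalls how it covers Drinfeld modules with
any endomorphism ring.

%======================================================================
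\section{Subgroups of $\SL_n$ over a power series ring}\label{groups}

Our goal in this section is Theorem \ref{criterion}, a criterion for a closed
subgroup of $\SL_n(k[[\varpi]])$ to be the whole group. We fix $n\ge2$, and $k$
denotes a finite subfield of~$\Fb$. For an invertible matrix $g$ we put
\[
\theta(g):=\Tr(g)\Tr(g^{-1}),
\]
so that $\theta(g)-1$ is the trace of $g$ on the Lie algebra of $\PGL_n$. The
matrix units are denoted by~$E_{ij}$.

\subsection{Known results}

The following facts are classical; see \cite{St1} for (a),
\cite[Theorem 1.1]{St2} for (b), and \cite[Theorem 30]{St1} for (c).

\begin{prop}\label{classical}
Suppose that $|k|>9$.
\begin{enumerate}
\item[(a)] The group $\PSL_n(k)$ is simple. For any local ring $C\supset k$,
the group $\SL_n(C)$ is perfect and generated by elementary matrices.
\item[(b)] Every central extension of $\SL_n(k)$ splits.
\item[(c)] Every automorphism of $\PSL_n(k)$ is composed of conjugation by an
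element of $\GL_n(k)$, an automorphism of~$k$, and possibly the transpose
inverse.
\end{enumerate}
\end{prop}

Since every Frobenius map on $\PGL_n$ comes from a model over a finite field,
Theorem 0.6 of \cite{LP} says the following for this group.

\begin{thm}[Larsen--Pink]\label{LP}
There is a finite dimensional algebraic representation $V$ of $\PGL_n$ over
$\Fb$ with this property. Let $\overline\Delta\subset\PGL_n(\Fb)$ be a finite
subgroup such that all $\overline\Delta$-invariant subspaces of $V$ are
$\PGL_n$-invariant. Then there is a model $G'$ of $\PGL_n$ over a finite field
$k'\subset\Fb$ with $G'(k')^\der\subset\overline\Delta\subset G'(k')$.
\end{thm}

\subsection{Density in bounded degree}

\begin{defn}
Let $\Sigma\subset\Sigma'$ be subsets of a finite dimensional vector space. We
call $\Sigma$ \emph{$j$-dense} in $\Sigma'$ if every polynomial of degree
$\le j$ that vanishes on $\Sigma$ vanishes on~$\Sigma'$.
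\end{defn}

This property passes to images under linear maps. We write
$k[\eps]:=k[[\varpi]]/(\varpi^2)$ and regard $\SL_n(\Fb[\eps])$ as a subset of
the $\Fb$-vector space $\Mat_n(\Fb[\eps])$.

\begin{thm}\label{criterion}
There is an integer $j$, depending only on $n$ and~$p$, with the following
property. Let $\Gamma\subset\SL_n(k[[\varpi]])$ be a closed subgroup such that
\begin{enumerate}
\item[(a)] its image $H\subset\SL_n(k[\eps])$ is $j$-dense in
$\SL_n(\Fb[\eps])$, and
\item[(b)] the residues of the $\theta(g)$ for $g\in\Gamma$ generate the
field~$k$.
\end{enumerate}
Then $\Gamma=\SL_n(k[[\varpi]])$.
\end{thm}

The proof occupies the rest of the section. We assume (a) and (b) and impose
finitely many lower bounds on $j$ as we go. The image $\Delta\subset\SL_n(k)$
of $\Gamma$ is $j$-dense in $\SL_n(\Fb)$. The polynomial $g_{11}^{|k|}-g_{11}$
vanishes on it, so $|k|>j$. We may thus assume that $|k|>\max(9,n!)$.

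\begin{lem}\label{level0}
We have $\Delta=\SL_n(k)$.
\end{lem}

\begin{proof}
Take $j$ so large that the matrix coefficients of $\SL_n$ on $V$ are
polynomials of degree $\le j$. The invariance of a subspace amounts to the
vanishing of certain matrix coefficients, so Theorem \ref{LP} applies to the
image of $\Delta$ in $\PGL_n(\Fb)$. Elements of $G'(k')$ have trace in $k'$ on
the Lie algebra, whence $k\subset k'$ by~(b). The group $G'(k')^\der$ is the
projective special linear or unitary group over~$k'$. With $q':=|k'|$ its order
is therefore at least
\[
\frac1n\,q'^{\,n(n-1)/2}\prod_{i=2}^n(q'^{\,i}-1)\ \ge\ \frac1n\,|\SL_n(k)|.
\]
So $\Delta$ has index at most $n$ in $\SL_n(k)$. Every non-trivial quotient of
$\SL_n(k)$ has order at least $|\PSL_n(k)|>n!$. Hence the action on the cosets
of $\Delta$ is trivial, and the index is~$1$.
\end{proof}

\begin{lem}\label{level1}
The kernel of $H\to\SL_n(k)$ contains a non-scalar matrix.
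\end{lem}

\begin{proof}
For $h=h_0+\eps h_1\in\SL_n(\Fb[\eps])$ put $f(h):=\disc(h_0)\Tr(h_1)$, where
$\disc$ is the discriminant of the characteristic polynomial. Choose distinct
$\lambda_1,\dots,\lambda_n\in\Fb$ with product~$1$. Then $f$ is non-zero at the
diagonal matrix with entries
$\lambda_1(1+\eps),\lambda_2(1-\eps),\lambda_3,\dots,\lambda_n$. Since
$\SL_n(\Fb[\eps])$ is perfect, this matrix is a product of commutators, say of
$c$ of them. Thus
\[
(g_1,\dots,g_{2c})\ \longmapsto\ f\bigl([g_1,g_2]\cdots[g_{2c-1},g_{2c}]\bigr)
\]
is a non-zero polynomial function on $\SL_n(\Fb[\eps])^{2c}$. Take $j$ at least
its degree. Applying (a) to one variable at a time, we find an $h\in H^\der$
with $f(h)\neq0$.

If the kernel consisted of scalars, the extension $H\to\SL_n(k)$ would split by
Proposition \ref{classical}~(b), and so $H^\der$ would inject into $\SL_n(k)$.
As $h_0$ has distinct eigenvalues, $h$ would have order prime to $p$ and
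therefore be a $p$-th power $(g_0+\eps g_1)^p$. But then
$\Tr(h_1)=p\Tr(g_0^{p-1}g_1)=0$, contradicting $f(h)\ne0$.
\end{proof}

\subsection{Successive approximation}\label{approx}

\begin{lem}\label{lie}
An additive subgroup $L\subset\sll_n(k)$ that is invariant under $\SL_n(k)$ and
contains a non-scalar matrix $X$ is equal to $\sll_n(k)$.
\end{lem}

\begin{proof}
The conjugates of a line $kE_{ij}$ with $i\ne j$ generate $\sll_n(k)$
additively, so it suffices to find one such line in~$L$. After conjugation we
may assume that the first column of $X$ is $(0,c,0,\dots,0)^T$ with $c\neq0$.

For $U\in kE_{12}+\dots+kE_{1n}$ the operator $\delta_U(X):=(1+U)X(1-U)-X$
preserves~$L$. The product of any two such $U$ is zero, and hence
$\delta_U\delta_{U'}(X)=-UXU'-U'XU$. For $U=E_{12}$ and $U'=aE_{1n}$ with
$a\in k$, this is $-acE_{1n}$ if $n\ge3$, and $-2acE_{12}$ if $n=2$. So we are
done unless $p=n=2$.

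In that case $X=bE_{12}+cE_{21}$. Its conjugates by diagonal matrices are the
$X_a:=abE_{12}+a^{-1}cE_{21}$ for all $a\in k^\times$. For $a\notin\FF_4$ the
element
\[
X_1+X_a+X_{1+a}=\frac{a^2+a+1}{a^2+a}\,cE_{21}
\]
of $L$ is non-zero, and its conjugates by diagonal matrices exhaust
$k^\times E_{21}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
For $i\ge1$ let $L_i\subset\sll_n(k)$ consist of the residues $\bar X$ of all
$X\in\Mat_n(k[[\varpi]])$ with $1+\varpi^iX\in\Gamma$. This is an additive
group, invariant under $\SL_n(k)$ by Lemma \ref{level0}. As $\Gamma$ is closed,
we must show that $L_i=\sll_n(k)$ for all~$i$. By Lemma \ref{lie} it suffices
to find a non-scalar matrix in~$L_i$. For $i=1$ this is Lemma \ref{level1}.

Put $a:=2$ if $p=n=2$, and $a:=1$ otherwise. We claim that some $g\in\Gamma$ is
a scalar multiple of a matrix $1+\varpi^aX$ with $\bar X_{11}\ne\bar X_{22}$.
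For $a=1$ this follows from $L_1=\sll_n(k)$. For $a=2$ the identity matrix lies
in~$L_1$, so $\Gamma$ has an element $g=(1+\varpi)(1+\varpi^2X)$. Here
$\det g=1$ forces $\Tr\bar X=1$, which proves the claim.

Taking commutators with $g$, in which the scalar cancels, we obtain
\[
\gamma\bar X\gamma^{-1}-\bar X\in L_a\quad\text{for }\gamma\in\SL_n(k),
\qquad\qquad [\bar X,L_i]\subset L_{i+a}\quad\text{for }i\ge1.
\]
For $\gamma=1+cE_{12}$ the first matrix has $(1,2)$-entry
$c(\bar X_{22}-\bar X_{11})-c^2\bar X_{21}$, which is non-zero for some
$c\in k$. So $L_a=\sll_n(k)$. The $(1,2)$-entry of $[\bar X,E_{12}]$ is
$\bar X_{11}-\bar X_{22}\neq0$, so $L_i=\sll_n(k)$ implies
$L_{i+a}=\sll_n(k)$. The theorem follows by induction.
\end{proof}

%======================================================================
\section{Specialization}\label{mahler}

In this section we bound the residual Galois images from below in terms of the
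image on one Tate module. No assumption on the endomorphisms of $\phi$ is
needed.

\subsection{Hilbert functions}

For a subset $\Sigma$ of a finite dimensional vector space, let $h_j(\Sigma)$
be the dimension of the space of functions on $\Sigma$ given by polynomials of
degree $\le j$. It is not changed by extending the ground field or by applying
an injective linear map. For $\Sigma\subset\Sigma'$ we have
$h_j(\Sigma)\le h_j(\Sigma')$, and equality means that the same polynomials of
degree $\le j$ vanish on both sets.

Fix $0\neq t\in\pp_0$, put $B:=\FF_p[t]$, and write
\[
\phi_t=c_1\tau+\dots+c_N\tau^N\qquad\text{with }c_N\neq0.
\]
The letter $\ell$ stands for a monic irreducible polynomial in $B$ other
than~$t$. The $\ell$-adic Tate module
$T_\ell=\bigoplus_{\pp|\ell}T_\pp(\phi)$ of $\phi|B$ is free of rank $N$ over
the completion~$B_\ell$. A choice of basis gives a homomorphism $\rho_\ell$
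from $G:=G_K^\geom$ to $\GL_N(B_\ell)$. Let
$\Gamma_\ell\subset\Mat_N(\Quot B_\ell)$ be its image and
$\Delta_\ell\subset\Mat_N(B/\ell)$ its image modulo~$\ell$.

\begin{thm}\label{special}
For any $\ell_1$ and any~$j$, we have $h_j(\Delta_\ell)\ge h_j(\Gamma_{\ell_1})$
for almost all~$\ell$.
\end{thm}

For the proof choose a smooth closed point on a model of $K$ at which all $c_i$
are regular and $c_N$ is a unit. Extending the constants of $K$ does not
change~$G$, so we may assume that the residue field $\FF_q$ of the point is
contained in~$K$. Let $\cO\subset K$ be the local ring and $x=(x_1,\dots,x_m)$ a
regular system of parameters. Then $\cO\subset\FF_q[[x]]$, and $K$ is finite
over $\FF_q(x)$.

\subsection{Mahler equations}

Put $S:=\FF_q[t,t^{-1}]$. For a power series $y$ in $x$ over any ring, write
$y^*:=y(x_1^q,\dots,x_m^q)$. For $y\in S[[x]]$ and $\zeta\in\Fb^\times$, let
$y_\zeta\in\Fb[[x]]$ be the result of setting $t=\zeta$. Both notations apply
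to matrices entrywise, and $\deg$ is the total degree in~$x$.

\begin{lem}\label{independent}
Let $y$ be a column vector over $S[[x]]$ whose entries are linearly independent
over $\FF_q(t,x)$, and suppose that their span contains the entries of~$y^*$.
Then for almost all $\zeta$ the entries of $y_\zeta$ are linearly independent
over $\Fb(x)$.
\end{lem}

\begin{proof}
For a field $k$ and a column vector $z$ over $k[[x]]$, a \emph{relation} for
$z$ is a non-zero row vector $a$ over $k[x]$ with $az=0$. We first note:
\begin{equation}\tag{$*$}
\text{If $a$ is a relation for $z^*$, then $z$ has a relation of degree
$\le(\deg a)/q$.}
\end{equation}
Indeed, write $a=\sum_\nu x^\nu a_\nu^*$ with $\nu\in\{0,\dots,q-1\}^m$. Then
$\sum_\nu x^\nu(a_\nu z)^*=0$, and different summands have no monomial in
common. So $a_\nu z=0$ for all~$\nu$, and some $a_\nu$ is non-zero.

By $(*)$ over $\FF_q(t)$, the entries of $y^*$ are independent, so they span
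the same space as those of~$y$. Hence $cy=\Psi y^*$ for some $c\in S[x]$ and a
square matrix $\Psi$ over $S[x]$ with $\det\Psi\neq0$. Discard the finitely
many $\zeta$ with $\det\Psi_\zeta=0$, and suppose that $a$ is a relation for
$y_\zeta$ of minimal degree. Then $a\Psi_\zeta$ is a relation for $y_\zeta^*$.
So $(*)$ gives $q\deg a\le\deg a+\deg\Psi$, and therefore $\deg a\le\deg\Psi$.

Now consider the finitely many products of an entry of $y$ with a monomial in
$x$ of degree $\le\deg\Psi$. These series are independent over $\FF_q(t)$, so
the matrix of their coefficients has a maximal minor that is a non-zero element
of~$S$. The relation $a$ shows that this minor vanishes at~$\zeta$, which
leaves only finitely many~$\zeta$.
\end{proof}

\subsection{One matrix for all Tate modules}

Each polynomial $\phi_{\ell^i}$ has coefficients in~$\cO$, and its linear and
leading coefficients are units. By Hensel's lemma it splits over $\Fb[[x]]$,
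with roots that remain distinct at $x=0$. Let $\cR\subset K^\sep$ be the ring
generated by $\cO$, by $\Fb$, and by the roots of all these polynomials. It is
stable under~$G$, and we fix an embedding $\cR\subset\Fb[[x]]$ over $\cO$
and~$\Fb$. Its quotient field $M$ satisfies $M^G=K\Fb$. A subscript $0$ on a
matrix will denote its value at $x=0$.

\begin{prop}\label{matrix}
There are matrices $\Phi\in\GL_N(\cO[t,t^{-1}])$ and $Y\in\Mat_N(S[[x]])$ such
that:
\begin{enumerate}
\item[(a)] $Y^*=\Phi\,Y\,\Phi_0^{-1}$.
\item[(b)] Let $\zeta\in\Fb^\times$ have minimal polynomial~$\ell$, and put
$u:=t-\zeta$, so that $B_\ell\subset\Fb[[u]]$. Then the expansion of $Y$ in
powers of $u$ has entries in $\cR[[u]]$, and there are $Z,Z'\in\GL_N(M[[u]])$
with
\[
g(Y)=Z\,\rho_\ell(g)\,Z'\qquad\text{for all }g\in G.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Fix~$\ell$. Let $\cR[t]_\ell$ and $\Fb[t]_\ell$ be the $\ell$-adic completions
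of the polynomial rings, with $\tau$ and $G$ acting on the coefficients. The
residue pairings $B/\ell^i\times\ell^{-i}B/B\to\FF_p$ are perfect, so they
identify $\cR[t]_\ell$ with $\Hom_{\FF_p}(B[\ell^{-1}]/B,\cR)$. The Tate module
consists of those homomorphisms that are $B$-linear for the action on $\cR$
through~$\phi$. Thus, compatibly with $B_\ell$ and~$G$,
\[
T_\ell=\bigl\{f\in\cR[t]_\ell\bigm|c_1\tau f+\dots+c_N\tau^Nf=tf\bigr\}.
\]
Let $f_1,\dots,f_N$ be the chosen basis of $T_\ell$, and put
$Z:=(\tau^{i-1}f_k)_{1\le i,k\le N}$. Then $g(Z)=Z\rho_\ell(g)$ for $g\in G$.
Moreover $\tau Z=\Theta Z$, where $\Theta$ is the companion matrix with last
row $c_N^{-1}(t,-c_1,\dots,-c_{N-1})$ and determinant $\pm t/c_N$. Let $\sigma$
be the power of $\tau$ that raises coefficients to the $q$-th power. By
iteration, $\sigma Z=\Phi Z$ for a matrix $\Phi\in\GL_N(\cO[t,t^{-1}])$ that
does not depend on~$\ell$.

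We claim that $Z_0\in\GL_N(\Fb[t]_\ell)$. Since the $\ell$-torsion points
remain distinct at $x=0$, the columns of $Z_0$ modulo $\ell$ are independent
over $B/\ell$. Their span over $B/\ell$ thus has dimension $N\deg\ell$
over~$\FF_p$, which is also the dimension of $(\Fb[t]/\ell)^N$ over~$\Fb$. This
span is fixed pointwise by the $p$-linear map $\Theta_0^{-1}\tau$. Fixed
vectors of a $p$-linear map that are independent over $\FF_p$ are independent
over~$\Fb$, as one sees from a shortest relation. So the columns generate
$(\Fb[t]/\ell)^N$, proving the claim.

Put $Y:=ZZ_0^{-1}$, a matrix over $\cR[t]_\ell\subset\Fb[t]_\ell[[x]]$. It
satisfies
\[
Y=\Phi^{-1}\sigma(Y)\,\Phi_0\qquad\text{and}\qquad Y_0=1.
\]
On matrices with value $1$ at $x=0$, the map
$W\mapsto\Phi^{-1}\sigma(W)\Phi_0$ is a contraction for the $x$-adic topology.
So $Y$ is the limit of its iterates on the identity matrix. These iterates have
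entries in $S[[x]]$ and do not depend on~$\ell$, and hence the same holds
for~$Y$. On $S[[x]]$ the operator $\sigma$ is $y\mapsto y^*$, which gives~(a).

For (b) apply the $G$-equivariant map $\cR[t]_\ell\to\cR[[u]]$ with
$t\mapsto\zeta+u$, and take $Z':=Z_0^{-1}$. The matrix $Z$ is invertible over
$M[[u]]$, because its determinant is non-zero at $u=0$, $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{special}]
Suppose that $G$ acts on a field~$\Omega$. By Artin's lemma, elements
$w_i\in\Omega$ are independent over $\Omega^G$ if and only if the functions
$g\mapsto g(w_i)$ are independent over~$\Omega$. Consequently, for any matrix
$W$ over $\Omega$, the value of $h_j$ on the orbit $\{g(W)\mid g\in G\}$ is the
dimension over $\Omega^G$ of the span of the $\mu(W)$. Here and below $\mu$
runs through the monomials of degree $\le j$ in the matrix entries.

We apply this to $Y$ over $M((u))$ at a root of~$\ell_1$, and to $Y_\zeta$ over
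$M$ at a root $\zeta$ of~$\ell$. By Proposition \ref{matrix}~(b) the orbits are
the images of $\Gamma_{\ell_1}$ and $\Delta_\ell$ under invertible linear maps.
Therefore
\[
h_j(\Gamma_{\ell_1})=\dim_{(K\Fb)((u))}\bigl\langle\mu(Y)\bigr\rangle_\mu
\qquad\text{and}\qquad
h_j(\Delta_\ell)=\dim_{K\Fb}\bigl\langle\mu(Y_\zeta)\bigr\rangle_\mu.
\]
By the first formula there are $h:=h_j(\Gamma_{\ell_1})$ monomials
$\mu_1,\dots,\mu_h$ such that the series $\mu_i(Y)\in S[[x]]$ are independent
over $K(t)$. Choose elements $\omega_a\in\cO$ that form a basis of $K$ over
$\FF_q(x)$. Then the $\omega_a\mu_i(Y)$ are independent over $\FF_q(t,x)$.

The $K(t)$-span of all $\mu(Y)$ is spanned over $\FF_q(t,x)$ by the finitely
many series $\omega_a\mu(Y)\in S[[x]]$. It is stable under $y\mapsto y^*$, by
Proposition \ref{matrix}~(a) and because $\omega_a^*=\omega_a^q\in K$. Extend
the $\omega_a\mu_i(Y)$ to a basis of this span within $S[[x]]$, and apply Lemma
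\ref{independent}. For almost all $\zeta$ the $\omega_a\mu_i(Y_\zeta)$ are then
independent over $\Fb(x)$. As the $\omega_a$ span $K\Fb$ over $\Fb(x)$, the
$\mu_i(Y_\zeta)$ are independent over~$K\Fb$. The second formula now gives
$h_j(\Delta_\ell)\ge h$.
\end{proof}

%======================================================================
\section{Preliminaries on Drinfeld modules}\label{prelim}

In this section and the next, $\phi$ satisfies the hypotheses of Theorem
\ref{main}. The conclusion of that theorem is insensitive to finite separable
extensions of~$K$, so we assume that $R=\End_K(\phi)$. Then $\rho_\pp$ takes
values in~$D_\pp^\times$. For all $\pp$ outside a finite set $P_0$ we have
$R\otimes_AA_\pp\cong\Mat_d(A_\pp)$, and by Morita equivalence we may identify
$D_\pp$ with $\Mat_n(A_\pp)$ and $D^1_\pp$ with $\SL_n(A_\pp)$.

\subsection{Finitely many primes}

We use the following part of \cite[Theorems 6.1 and 6.2]{PinkII}.

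\begin{thm}[Pink]\label{pink}
For every finite set $P$ of primes, the image of $G_K^\geom$ in
$\prod_{\pp\in P}D_\pp^\times$ is commensurable to $\prod_{\pp\in P}D^1_\pp$.
\end{thm}

Let us explain how this matches the reference. Pink assumes that $\phi$ is not
isotrivial. He finds a subfield $E\subset F$ such that $B:=E\cap A$ is infinite
and $\End_{K^\sep}(\phi|B)\otimes_BE$ has center~$E$. He then shows that the
image is commensurable to an open subgroup of the derived group of the
centralizer of this algebra. Under our hypotheses the algebra is
$R\otimes_AF$, so $E=F$ and the statement is the one above.

The hypotheses also exclude isotriviality. For otherwise we could assume that
$R\subset\FF_{p^m}\{\tau\}$ for some~$m$. Then $\tau^m$ would be central in $R$
and so lie in~$A$, and the restriction of $\phi$ to $\FF_p[\tau^{2m}]$ would
have all elements of $\FF_{p^{2m}}$ as endomorphisms, although they do not all
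lie in~$R$. In particular $K$ is infinite.

\subsection{Frobenius elements}

Let $X$ be a normal model of $K$ over which $\phi$ has good reduction. Then
$\rho_\ad$ factors through the \'etale fundamental group of~$X$. By the
Chebotarev density theorem, the conjugates of the Frobenius elements $\Frob_y$
at the closed points $y\in X$ are dense in that group. The residue field
$\kappa_y$ is an extension of $k_0:=A/\pp_0$, and we have the following
standard fact \cite[Theorem 5.1]{Gek}, \cite[\S4.12]{Goss}.

\begin{prop}\label{frobenius}
The characteristic polynomial $Q_y$ of $\Frob_y$ on $T_\pp(\phi)$ lies in
$A[T]$ and does not depend on~$\pp$. Its constant term generates the ideal
$\pp_0^{[\kappa_y:k_0]}$.
\end{prop}

The reduced characteristic polynomial $f_y\in F_\pp[T]$ of
$\rho_\pp(\Frob_y)\in D_\pp$ satisfies $f_y^d=Q_y$. Since $F_\pp$ is separable
over~$F$, irreducible polynomials over $F$ remain squarefree over~$F_\pp$. So
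$Q_y$ is already a $d$-th power over~$F$. Thus $f_y$, too, lies in $A[T]$ and
does not depend on~$\pp$.

\subsection{Setup}\label{setup}

Write $(a_0)=\pp_0^i$, and enlarge $K$ so that it contains the extension
$\kappa$ of $k_0$ of degree~$ri$. The homomorphism
$\deg\colon G_K\to\Gal(\Fb/\kappa)=\widehat{\mathbb Z}$ has kernel $G_K^\geom$
and open image. Define a twist of $\rho_\ad$ by
\[
\tilde\rho(g):=a_0^{-\deg g}\,\rho_\ad(g).
\]
By Proposition \ref{frobenius} the elements $Q_y(0)$ and $a_0^{r\deg\Frob_y}$
generate the same ideal. Hence $f_y(0)\in A^\times a_0^{n\deg\Frob_y}$, so the
reduced norm of $\tilde\rho(\Frob_y)$ lies in the diagonally embedded finite
group $A^\times\subset\prod_\pp A_\pp^\times$. By density the same holds for
all $\tilde\rho(g)$. After one more finite extension of~$K$, keeping $\kappa$
fixed, we may and do assume that
\[
\Gamma:=\tilde\rho(G_K)\ \subset\ D^1:=\prod_\pp D^1_\pp.
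\]
The group $\Gamma^\geom:=\rho_\ad(G_K^\geom)=\tilde\rho(G_K^\geom)$ is a closed
normal subgroup of $\Gamma$ with abelian quotient. If $n=1$, then $D^1$ is
trivial and Theorem \ref{main}~(a) is already proved. Until Subsection
\ref{absolute} we therefore assume that $n\ge2$.

\subsection{Traces}

Write $f_y=T^n+\beta_1T^{n-1}+\dots+\beta_n$. The function $\theta$ from
Section \ref{groups} is invariant under scalars. So its value on
$\tilde\rho(\Frob_y)$ at any $\pp\notin P_0$ is the element
$\theta_y:=\beta_1\beta_{n-1}/\beta_n$ of $A[a_0^{-1}]$. Let $\cT$ be the
subring generated by all the~$\theta_y$.

\begin{prop}\label{traces}
For $\pp$ outside a finite set, the reduction maps $\cT\to k_\pp$ are
surjective and have pairwise distinct kernels.
\end{prop}

\begin{proof}
Take distinct $\pp,\pp'\notin P_0$. By Theorem \ref{pink} and the density of
Frobenius elements, the closure $\overline\cT$ of $\cT$ in
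$A_\pp\times A_{\pp'}$ contains $\theta(g)$ for all
$g\in\SL_n(A_\pp\times A_{\pp'})$ near~$1$. For $g=(1+aE_{12})(1+bE_{21})$ we
have $\theta(g)=(n+ab)^2$. So $\overline\cT$ contains $z^2\pm2nz$ for all $z$
near~$0$. Whether $p$ is even or odd, it follows that $z^2\in\overline\cT$ for
all $z$ near~$0$.

Put $E:=\Quot\cT$, and fix a small non-zero $z\in A_\pp$. Approximating
$(z^2,0)$ by elements of $\cT$ shows that $\pp$ and $\pp'$ induce distinct
places of~$E$. Approximating also $(c^2z^2,0)$ for $c\in A_\pp^\times$, and
dividing, shows that the residue field of $E$ at $\pp$ contains all squares
in~$k_\pp$. It is therefore equal to~$k_\pp$.

Choose a finitely generated subring $\cT_0\subset\cT$ with quotient field~$E$,
and $0\ne w\in\cT_0$ such that $\cT_0[w^{-1}]$ is a Dedekind domain. If $w$ is
a unit at~$\pp$, the valuation ring of $E$ at $\pp$ is the localization of
$\cT_0$ at the kernel of $\cT_0\to k_\pp$. For such primes, both assertions
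follow from the preceding paragraph.
\end{proof}

%======================================================================
\section{Proof of the main result}\label{proof}

We retain the setup of Section \ref{prelim}. For each prime we fix an embedding
$k_\pp\subset\Fb$ and an isomorphism $A_\pp\cong k_\pp[[\varpi]]$, so that
$A/\pp^2=k_\pp[\eps]\subset\Fb[\eps]$.

\subsection{Surjectivity at a single prime}

\begin{lem}\label{dense}
Fix~$j$. For almost all $\pp\notin P_0$ the image of $G_K^\geom$ in
$\SL_n(A/\pp^2)$ is $j$-dense in $\SL_n(\Fb[\eps])$.
\end{lem}

\begin{proof}
Choose $s\in\pp_0\smallsetminus\pp_0^2$. As $s$ is not a $p$-th power, $A$ is
generically \'etale over $\FF_p[s]$, say of degree~$e$. We use Section
\ref{mahler} with $t:=s^p$ and $B=\FF_p[t]$. Discard the finitely many $\ell$
that lie below $P_0$ or below a prime ramified over $\FF_p[s]$. For any other
$\ell$ and any homomorphism from $B_\ell$ to an algebraically closed
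field~$\Omega$, the algebra $A\otimes_B\Omega$ is \'etale of degree $e$ over
$\FF_p[s]\otimes_B\Omega\cong\Omega[z]/(z^p)$. Hence
\[
A\otimes_B\Omega\ \cong\ \bigl(\Omega[z]/(z^p)\bigr)^e.
\]
So the subset $\SL_n(A\otimes_B\Omega)$ of the $\Omega$-vector space
$\Mat_n(A\otimes_B\Omega)$ consists of the $\Omega$-points of one fixed smooth
connected algebraic group over~$\FF_p$, in one fixed embedding. In particular
the value $h$ of $h_j$ on it depends neither on $\ell$ nor on
$B_\ell\to\Omega$.

The algebra $\prod_{\pp|\ell}D_\pp=\Mat_n(A\otimes_BB_\ell)$ is the commutant
of $R$ in $\End_{B_\ell}(T_\ell)$, and hence a direct summand as a
$B_\ell$-module. We may therefore compute both $h_j(\Gamma_\ell)$ and
$h_j(\Delta_\ell)$ inside $\Mat_n(A\otimes_B\Omega)$, with $\Omega$ an
algebraic closure of $\Quot B_\ell$ or of $B/\ell$, respectively.

Fix one such~$\ell_1$. By Theorem \ref{pink} the group $\Gamma_{\ell_1}$ is
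open in $\SL_n(A\otimes_B\Quot B_{\ell_1})$. This is the group of rational
points of a smooth connected group over the local field $\Quot B_{\ell_1}$, in
which any open subgroup is Zariski dense. Thus $h_j(\Gamma_{\ell_1})=h$. By
Theorem \ref{special} we get $h_j(\Delta_\ell)\ge h$ for almost all~$\ell$.
This means that $\Delta_\ell$ is $j$-dense in $\SL_n(A\otimes_B\Fb)$ for any
embedding $B/\ell\subset\Fb$.

Finally let $\pp|\ell$. The map $A\to A/\pp^2\subset\Fb[\eps]$ sends the $p$-th
power $t$ into~$\Fb$, and so it induces a surjection of $\Fb$-algebras
$A\otimes_B\Fb\to\Fb[\eps]$. The resulting linear map on matrices sends
$\SL_n(A\otimes_B\Fb)$ onto $\SL_n(\Fb[\eps])$, because elementary matrices
lift. It sends $\Delta_\ell$ onto the image of $G_K^\geom$ modulo~$\pp^2$, and
the lemma follows.
\end{proof}

\begin{prop}\label{single}
For almost all $\pp\notin P_0$ the projection $\Gamma\to\SL_n(A_\pp)$ is
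surjective.
\end{prop}

\begin{proof}
Its image satisfies condition (a) of Theorem \ref{criterion} by Lemma
\ref{dense}, and condition (b) by Proposition \ref{traces}.
\end{proof}

\subsection{Adelic openness}

Let $P\supset P_0$ be a finite set containing the exceptions in Propositions
\ref{traces} and \ref{single} and all primes with $|k_\pp|\le9$. For
$\pp\notin P$ let $\pi_\pp$ denote the surjection $\Gamma\to\PSL_n(k_\pp)$.

\begin{lem}\label{two}
For distinct $\pp,\pp'\notin P$ we have $\ker\pi_\pp\neq\ker\pi_{\pp'}$.
\end{lem}

\begin{proof}
Otherwise $\pi_{\pp'}=\alpha\circ\pi_\pp$ for an isomorphism~$\alpha$.
Comparing the orders of Sylow $p$-subgroups gives $k_\pp=k_{\pp'}$
inside~$\Fb$. The function $\theta$ is invariant under scalars, conjugation and
transpose inverse. So by Proposition \ref{classical}~(c) some field
automorphism carries $\theta_y\bmod\pp$ to $\theta_y\bmod\pp'$ for all~$y$.
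Then $\cT\to k_\pp$ and $\cT\to k_{\pp'}$ have the same kernel, contrary to
Proposition \ref{traces}.
\end{proof}

\begin{lem}\label{normal}
For $\pp\notin P$, every proper closed normal subgroup of $\SL_n(A_\pp)$ has
trivial image in $\PSL_n(k_\pp)$.
\end{lem}

\begin{proof}
A closed normal subgroup $U$ with non-trivial image maps onto this simple
group. Then $\SL_n(A_\pp)/U$ is a quotient of the prosolvable kernel of
$\SL_n(A_\pp)\to\PSL_n(k_\pp)$. Being also perfect, it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (a)]
Let $U_P$ be the kernel of $\Gamma\to\prod_{\pp\in P}D_\pp^1$, and for
$\pp'\notin P$ let $U_{\pp'}$ be the kernel of $\Gamma\to\SL_n(A_{\pp'})$.
Since $\Gamma/U_P$ has an open normal pro-$p$ subgroup, its non-abelian finite
simple quotients have bounded order. So there is a finite set $P'\supset P$
such that $\pi_\pp(U_P)\neq1$ for all $\pp\notin P'$. Fix such a~$\pp$.

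We also have $\pi_\pp(U_{\pp'})\ne1$ for all $\pp'\notin P\cup\{\pp\}$. For
otherwise $\ker\pi_\pp/U_{\pp'}$ would be a proper closed normal subgroup of
$\SL_n(A_{\pp'})$. Lemma \ref{normal} would give
$\ker\pi_\pp\subset\ker\pi_{\pp'}$, with equality by simplicity, contradicting
Lemma \ref{two}.

By Lemma \ref{normal}, the group $U_P$ and all these $U_{\pp'}$ thus map onto
$\SL_n(A_\pp)$. If two normal subgroups of $\Gamma$ map onto this perfect
group, so does their intersection, because it contains their commutator. By
induction and compactness, the intersection of $U_P$ with all the $U_{\pp'}$
maps onto $\SL_n(A_\pp)$. In other words, $\Gamma$ contains the factor
$\SL_n(A_\pp)$ of~$D^1$.

As this factor is perfect and $\Gamma/\Gamma^\geom$ is abelian, it lies in
$\Gamma^\geom$. The closed subgroup $\Gamma^\geom$ therefore contains
$\prod_{\pp\notin P'}\SL_n(A_\pp)$. Its image in $\prod_{\pp\in P'}D^1_\pp$ has
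finite index by Theorem \ref{pink}. Hence $\Gamma^\geom$ has finite index
in~$D^1$.
\end{proof}

\subsection{Absolute Galois group}\label{absolute}

\begin{proof}[Proof of Theorem \ref{main} (b)]
Here $n\ge1$ is arbitrary. Since $\rho_\ad(g)=a_0^{\deg g}\tilde\rho(g)$, the
group $\rho_\ad(G_K)$ lies in $\overline{\langle a_0\rangle}\cdot D^1$. Its
image modulo $D^1$ has finite index, because $\deg$ has open image. Its
intersection with $D^1$ has finite index in $D^1$ by part~(a). So it has finite
index in $\overline{\langle a_0\rangle}\cdot D^1$.
\end{proof}

%======================================================================
\section{Arbitrary endomorphism ring}\label{general}

For completeness we recall how Theorem \ref{main} determines the Galois images
for every $\phi$ of special characteristic. This reduction is that of
\cite[\S6]{DP}. If $\phi$ is isotrivial, then after a finite extension of $K$
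it comes from a finite field. The geometric image is then trivial, and the
arithmetic image is topologically generated by a Frobenius endomorphism.

Suppose that $\phi$ is not isotrivial, and let $A'$ be the normalization of the
center of $\End_{K^\sep}(\phi)$. By \cite[Proposition 3.2]{Hay}, after a finite
extension of $K$ there are a Drinfeld $A'$-module $\phi'$ and an isogeny
$\phi\to\phi'|A$. By \cite[Theorem 6.2]{PinkII} there is an integrally closed
infinite subring $B\subset A'$ such that $\psi:=\phi'|B$ satisfies the
hypotheses of Theorem \ref{main}. By \cite[Proposition 3.5]{PinkII}, the
characteristic $\pp_0'$ of $\phi'$ is the only maximal ideal above the
characteristic $\qq_0$ of~$\psi$. Hence
\[
\prod_{\qq\neq\qq_0}T_\qq(\psi)\ =\ \prod_{\pp'\neq\pp_0'}T_{\pp'}(\phi').
\]
Let $D^1_\psi$ and $b_0$ be the analogues of $D^1$ and $a_0$ for~$\psi$. They
commute with~$A'$, and so they act on the direct factor
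$T:=\prod_{\pp'\nmid\pp_0}T_{\pp'}(\phi')$. The isogeny embeds
$\prod_\pp T_\pp(\phi)$ into $T$ with finite index, and it identifies
$\rho_\ad(G_K)$ with the image of $G_K$ in $\Aut(T)$.

\begin{thm}[Devic--Pink]
If $\phi$ is not isotrivial, then $\rho_\ad(G_K^\geom)$ and $\rho_\ad(G_K)$ are
commensurable to the images in $\Aut(T)$ of $D^1_\psi$ and
$\overline{\langle b_0\rangle}\cdot D^1_\psi$, respectively.
\end{thm}

\begin{proof}
Apply Theorem \ref{main} to $\psi$ and restrict to~$T$. Homomorphisms preserve
commensurability.
\end{proof}

%======================================================================
\end{document}
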